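# When is the Gaussian rate attainable in heavy-tailed mean estimation?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when the mean of a random vector in $\mathbb R^d$ with finite covariance can be estimated from $n$ samples, in an arbitrary norm, as accurately as if the data were Gaussian. For $\ell_p$ norms, with identity covariance and constant confidence, this is known to be possible up to $d=e^{O(n)}$. We show that for general norms the threshold is $d=n^{1+o(1)}$. With known covariance, the Gaussian rate is attainable for every norm when $d=O(n)$, and fails for some norm once $d\ge n\exp(5\sqrt{\log n\log\log n})$. With unknown covariance, it fails by a power of $d$ however large $n$ is. We also determine the high-probability minimax rate for $\ell_p$ norms. The estimators use the resilience and midpoint method of Zhu, Jiao and Steinhardt. The lower bounds use error-correcting codes.

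## 1. The problem and previous results

Let $\|\cdot\|$ be a norm on $\mathbb R^d$ with dual unit ball $V$. Let $X_1,\dots,X_n$ be i.i.d. with mean $\mu$ and covariance $\Sigma$. With $G\sim N(0,\Sigma)$ and $|v|_\Sigma=(v^\top\Sigma v)^{1/2}$, put
$$w=w(\Sigma)=\mathbb E\|G\|,\qquad \sigma=\sigma(\Sigma)=\sup_{v\in V}|v|_\Sigma\le\sqrt{\pi/2}\;w .$$
For Gaussian data, the optimal error at confidence $1-\delta$ has order
$$\frac{w+\sigma\sqrt{\log(1/\delta)}}{\sqrt n};\tag{1}$$
see [DL]. We call (1) the *Gaussian rate*. The problem is to decide when it is attainable assuming only that the covariance exists. Mendelson and Zhivotovskiy [MZ, §1.1] conjectured informally that a Gaussian-like bound is the general answer. The best previous results are these.

* Lugosi and Mendelson attained (1) for the Euclidean norm [LM1]. For general norms [LM2], their bound has the additional term $\mathbb E\|n^{-1}\sum_i\omega_i(X_i-\mu)\|$, where the $\omega_i$ are independent random signs. This Rademacher term remains in the bound of Depersin and Lecué [DL]. For every $n$ it can exceed $w/\sqrt n$ by a factor of order $\sqrt{d/\log d}$: take the $\ell_\infty$ norm, and let $X$ be a random $\pm e_j$ with probability $1/n$ and $0$ otherwise.

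* Bartl and Mendelson [BM] obtained Gaussian-width bounds for uniform mean estimation by chaining. They assume an $L_2$ distance oracle, $L_4$–$L_2$ norm equivalence, and an underlying class of mean-zero functions. The last assumption excludes an unknown location.

* Aden-Ali, Cherapanamjeri, Høgsgaard, Larsen and Zhivotovskiy [ACHLZ] found the minimax *expected* error for $\ell_p$ norms with $\Sigma=I$. It is Gaussian whenever $\log d=O(n)$, and can be much larger when $\log d\gg n$. They left open the high-probability rate for $2<p<\infty$, as well as general norms.

To my knowledge, no impossibility result was known in dimension $d\le e^{O(n)}$ at constant confidence.

## 2. New results

Throughout, $c,C$ are positive absolute constants, and $|\cdot|_p$ is the $\ell_p$ norm. Estimators may be randomized and may depend on the norm and on $\delta$.

Let $\kappa(n,d)$ be the infimum of the numbers $\kappa$ with the following property: for every norm on $\mathbb R^d$, some estimator satisfies
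$$\mathbb P\big(\|\hat\mu-\mu\|\le\kappa\,w(\Sigma)/\sqrt n\big)\ge1/2\tag{2}$$
for all distributions with $\Sigma=I$. Define $\kappa^*(n,d)$ in the same way, but require (2) for all distributions with finite covariance. In that case $\Sigma$ is unknown.

In Theorems 1(a) and 3(a), an adversary may inspect the sample and replace up to $\varepsilon n$ points, with $\varepsilon$ known. We write $\ell=\varepsilon n+\log(2/\delta)$ and assume $\ell\le cn$.

**Theorem 1 (the threshold for general norms).**

**(a)** Given any norm and a matrix $\Sigma\succeq\operatorname{Cov}(X)$, there is an estimator such that, with probability at least $1-\delta$,
$$\|\hat\mu-\mu\|\le\frac C{\sqrt n}\Big[\big(1+\sqrt{d/n}\,\big)\,w(\Sigma)+\sigma(\Sigma)\sqrt\ell\Big].$$

**(b)** If $n$ is large and $d\ge n\exp(5\sqrt{\log n\log\log n})$, then $\kappa(n,d)\ge\log n$. If $a>1$ is fixed and $d\ge n^a$, then
$$\kappa(n,d)\ge n^{(\sqrt a-1)^2/2-o(1)}.$$

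Consequently, as $n\to\infty$,
$$\kappa(n,d)\le n^{o(1)}\quad\Longleftrightarrow\quad d\le n^{1+o(1)}.$$

The next theorem answers the high-probability question of [ACHLZ] in the sub-Gaussian range of $\delta$.

**Theorem 2 ($\ell_p$ norms).** Let $2\le p\le\infty$ and $\bar p=\min\{p,\max\{2,\log d\}\}$. Suppose $\bar p\le cn$ and $e^{-cn}\le\delta\le1/4$. Over distributions with identity covariance, the minimax $\ell_p$ error at confidence $1-\delta$ is, up to absolute constants,
$$d^{1/\bar p}\sqrt{\bar p/n}+\sqrt{\log(1/\delta)/n}.$$

The case $\bar p>cn$ needs no new upper bound. There, the proof in [ACHLZ] bounds a moment of the error of order at least $cn$, so by Markov's inequality confidence $1-e^{-cn}$ costs only a constant factor.

**Theorem 3 (unknown covariance).**

**(a)** For every norm there is an estimator, using no information about $\Sigma=\operatorname{Cov}(X)$, such that with probability at least $1-\delta$,
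$$\|\hat\mu-\mu\|\le\frac C{\sqrt n}\Big[\big(d^{1/4}+\sqrt{d/n}\,\big)\,w(\Sigma)+\sigma(\Sigma)\sqrt\ell\Big].$$

**(b)** For $n,d\ge C$, we have $\kappa^*(n,d)\ge c\min\{\sqrt n,\ d^{1/6}/\sqrt{\log d}\}$.

**(c)** For the $\ell_\infty$ norm alone, with $d\ge C$ and $n\ge C\log d$, the best factor in (2) over all finite covariances has order $\sqrt{\log d/\log\log d}$.

For sub-Gaussian data, the sample mean attains (1) in every norm and dimension (see [LM2]). No smaller tail exponent suffices. For $1<\alpha<2$, let $\|Y\|_{\psi_\alpha}=\sup_{p\ge1}p^{-1/\alpha}\|Y\|_{L_p}$. Define $\kappa_\alpha$ like $\kappa$, but only over distributions that also satisfy $\|\langle v,X-\mu\rangle\|_{\psi_\alpha}\le2|v|_2$ for all $v$.

**Theorem 4 (light tails).** We have $\kappa_\alpha(n,d)\le C_\alpha d^{(2-\alpha)/4}$. Conversely, for every $\gamma>0$ there is $a=a(\alpha,\gamma)$ such that $\kappa_\alpha(n,d)\ge d^{(2-\alpha)/4-\gamma}$ whenever $n\ge2$ and $d\ge n^a$.

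### Method

A distribution is *resilient* [SCV] if deleting a little of its mass barely moves its mean. Zhu, Jiao and Steinhardt [ZJS], building on Donoho and Liu [DoL], project the data onto the resilient distributions. Two nearby resilient distributions have a common deletion, their *midpoint*, so their means are close. They also weaken the distance, which lets the deletion depend on the direction tested.

We use this idea with a separate deletion for each piece of a decomposition of the direction. The chaining decomposition is that of [BM], and the two-piece decomposition is that of [LM2].

The lower bounds reverse the midpoint argument. We construct families in which, for a typical sample, many distributions with distant means agree on an event containing every sample point. The main ingredient is the familiar basis of local decoding for Reed–Muller codes: a random line samples the space almost pairwise independently, yet reveals little about a low-degree polynomial.

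### Standard facts

Besides the Bernstein and Bennett inequalities, symmetrization and contraction [BLM], we use the following.

**(F1) Talagrand–Bousquet inequality** [BLM, Ch. 12]. Let $Z=\sup_f|\sum_{i\le n}(f(\xi_i)-\mathbb Ef)|$, for i.i.d. $\xi_i$ and a separable class with $|f|\le1$ and $n\mathbb Ef^2\le\nu$. Then $\mathbb P(Z>2\mathbb EZ+\sqrt{2\nu x}+3x)\le e^{-x}$.

**(F2) Sudakov's inequality** [T]. The set $V$ has a $\tau$-net for $|\cdot|_\Sigma$ of size at most $\exp(Cw^2/\tau^2)$.

**(F3) Majorizing measure theorem** [T]. There are maps $\pi_s:V\to V$, $s\ge0$, with $|\pi_s(V)|\le2^{2^s}$ and $\sup_{v\in V}\sum_s2^{s/2}|v-\pi_sv|_\Sigma\le Cw$.

**(F4) Sums of $\psi_\alpha$ variables** (a consequence of [GK]). Let $Y_i$ be independent and centered, with $\|Y_i\|_{\psi_\alpha}\le a_i$, and let $1/\alpha+1/\alpha'=1$. For $p\ge2$,
$$\Big\|\sum_iY_i\Big\|_{L_p}\le C_\alpha\big(\sqrt p\,|a|_2+p^{1/\alpha}|a|_{\alpha'}\big).$$

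## 3. Resilience and projection

For $y\in\mathbb R^n$ and an integer $k\ge1$, define
$$N_k(y)=\min\Big\{\frac{|\sum_iy'_i|+k|y'|_\infty}{n}\ :\ y'\text{ differs from }y\text{ in at most }k\text{ entries}\Big\}.$$
Thus $N_k(y)$ is small when $y$ is within $k$ changes of a sample that is resilient around zero. Adding minimizers gives
$$N_{2k}(y+z)\le2N_k(y)+2N_k(z).\tag{3}$$
For observed data $Z_1,\dots,Z_n$, write $N_k(v,m)=N_k\big((\langle v,Z_i-m\rangle)_{i\le n}\big)$.

**Lemma 5 (midpoint and projection).** Suppose $\|x\|=\sup_{v\in V_0}|\langle v,x\rangle|$. Split each $v\in V_0$ as $v=\sum_sv_s$, over a finite index set and with uniformly bounded pieces. Fix integers $1\le k_s\le n/4$, and let
$$\Phi(m)=\sup_{v\in V_0}\sum_sN_{k_s}(v_s,m).$$
Then any minimizer $\hat\mu$ of $\Phi$ satisfies $\|\hat\mu-\mu\|\le8\Phi(\mu)$.

*Proof.* Let $k\le n/4$, and suppose $y-z$ has all entries equal to $t$. Let $y',z'$ attain $N_k(y),N_k(z)$. Delete the at most $2k$ indices where $y'\ne y$ or $z'\ne z$, and call the remaining set $I$. This is the midpoint. We have
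$$\Big|\sum_{i\in I}y_i\Big|\le\Big|\sum_iy'_i\Big|+2k|y'|_\infty\le2nN_k(y),$$
and likewise for $z$. Since $|I|\ge n/2$, it follows that $|t|\le4(N_k(y)+N_k(z))$.

Apply this to each piece $v_s$ and sum. This gives $\|m-m'\|\le4(\Phi(m)+\Phi(m'))$ for all $m,m'$. In particular, the continuous function $\Phi$ is coercive, so it has a minimizer, which can be chosen measurably. Now use $\Phi(\hat\mu)\le\Phi(\mu)$. ∎

The next lemma shows that the sample is resilient around its true mean. Its proof follows the linearized-moment argument of [ZJS] and the trimmed-mean analysis of [LM3]. The $L_1$ component in its hypothesis is needed for Theorem 2.

**Lemma 6.** Let $\xi_i=X_i-\mu$, and let $S\subset\mathbb R^d$ be bounded. Suppose that for each $v\in S$,
$$\langle v,\xi_1\rangle=U_v+W_v,\qquad\mathbb EU_v^2\le\tau^2,\qquad\mathbb E|W_v|\le\beta.$$
Let $R=\mathbb E\sup_{v\in S}|n^{-1}\sum_i\omega_i\langle v,\xi_i\rangle|$. With probability at least $1-2e^{-k/20}$, for every replacement of at most $k/2$ sample points,
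$$\sup_{v\in S}N_k(v,\mu)\le500\rho,\qquad\text{where }\rho=R+\beta+\tau\sqrt{k/n}.$$

*Proof.* We may assume $\rho>0$. Put $b=400n\rho/k$, and let $\psi(y)$ be $y/b$ clipped to $[-1,1]$. For $y=U+W$,
$$\min(y^2,b^2)\le2U^2+2b|W|,\qquad(|y|-b)_+\le U^2/b+|W|.$$
Since $y=\langle v,\xi_1\rangle$ is centered, these inequalities give
$$n\,\mathbb E\psi(y)^2\le k/100,\qquad n\,|\mathbb E\psi(y)|\le k/100.$$

Both $\psi$ and $\psi^2$ vanish at $0$, are bounded by $1$, and are $(2/b)$-Lipschitz. By symmetrization and contraction, each of the two corresponding centered empirical processes indexed by $S$ has expected supremum at most $8nR/b\le k/50$.

Apply (F1) to both, with $\nu=k/100$ and $x=k/20$. With the stated probability, all $v\in S$ satisfy
$$\sum_i\psi(\langle v,\xi_i\rangle)^2\le k/4,\qquad\Big|\sum_i\psi(\langle v,\xi_i\rangle)\Big|\le k/4.$$
Take $y'_i=b\psi(\langle v,\xi_i\rangle)$. By the first inequality, at most $k/4$ entries are clipped. So $y'$ differs from the observed vector in at most $k$ entries. By the second inequality, $N_k(v,\mu)\le(kb/4+kb)/n=500\rho$. ∎

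When $\operatorname{Cov}(X)\preceq\Sigma$, we have $R\le|v|_\Sigma/\sqrt n$ for $S=\{v\}$. By Cauchy–Schwarz, $R\le\tau\sqrt{d/n}$ for $S\subset\{v:|v|_\Sigma\le\tau\}$. In these two cases Lemma 6 gives, respectively,
$$N_k(v,\mu)\le C|v|_\Sigma\sqrt{k/n},\tag{4}$$
$$\sup_{v\in S}N_k(v,\mu)\le C\tau\big(\sqrt{d/n}+\sqrt{k/n}\big).\tag{5}$$
Each holds with probability at least $1-2e^{-k/20}$.

## 4. Upper bounds

### Proof of Theorem 1(a)

Take the maps $\pi_s$ of (F3) for the given $\Sigma$, and put $k_s=100\cdot2^s$. Let $s_0\ge0$ be the least integer with $2^{s_0}\ge\ell$, and let $s_1$ be the largest with $k_{s_1}\le n/4$. Since $\ell\le cn$, we have $s_0\le s_1$. Decompose
$$v=\pi_{s_0}v+\sum_{s_0<s\le s_1}(\pi_sv-\pi_{s-1}v)+(v-\pi_{s_1}v).$$
Use the estimator of Lemma 5, with $k_s$ for the piece at level $s$ and $k_{s_1}$ for the remainder.

The piece at level $s$ takes at most $4^{2^s}$ values. So (4) holds for all of them, except with probability $2\cdot4^{2^s}e^{-5\cdot2^s}\le2e^{-3\cdot2^s}$. The remainders satisfy $|v-\pi_{s_1}v|_\Sigma\le Cw/\sqrt n$, and we apply (5) to them. The total failure probability is at most $5e^{-3\cdot2^{s_0}}\le\delta$. Outside the failure event,
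$$\Phi(\mu)\le\frac C{\sqrt n}\Big[2^{s_0/2}\sigma+\sup_v\sum_{s>s_0}2^{s/2}|\pi_sv-\pi_{s-1}v|_\Sigma+w\big(1+\sqrt{d/n}\big)\Big].$$
The middle term is at most $Cw$ by (F3), and $2^{s_0}\le2\ell$. Lemma 5 finishes the proof. ∎

### Proof of Theorem 2

The lower bound is the Gaussian bound (1), because $w\asymp\sqrt{\bar p}\,d^{1/\bar p}$ and $\sigma=1$. For the upper bound we may assume $p=\bar p$, since $|\cdot|_p\le|\cdot|_{\bar p}$. Put $b=\sqrt{n/p}$ and $n_1=\lfloor n/2\rfloor$. For small $c$ we have $b\ge30$ and $p\le n_1/4$.

*Step 1: a preliminary estimate.* Let $m_0$ be the coordinatewise median of the first $n_1$ points, and put $u=\mu-m_0$. If $|u_j|>t$, then at least half of these points deviate from $\mu$ by more than $t$ in coordinate $j$. By Chebyshev's inequality and a union bound, $\mathbb P(|u_j|>t)\le(2/t)^{n_1}$. Hence
$$\mathbb E(|u_j|-b)_+^p\le\int_b^\infty pt^{p-1}(2/t)^{n_1}\,dt\le b^p(2/b)^{n_1}.$$
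By Markov's inequality,
$$\sum_j(|u_j|-b)_+^p\le d\,b^{-p},\tag{6}$$
except with probability $b^{2p}(2/b)^{n_1}\le(2/\sqrt b)^{n_1}\le e^{-n_1}\le\delta/2$. Condition on a first half for which (6) holds.

*Step 2: clipping.* For a fresh point $X=\mu+\xi$, let $B$ be $X-m_0$ with each coordinate clipped to $[-2b,2b]$. Put $H=X-m_0-B$. Then
$$\mathbb E|H_j|\le\mathbb E(|\xi_j|-b)_++(|u_j|-b)_+\le1/b+(|u_j|-b)_+.$$
By (6), the vector $(\mathbb E|H_j|)_j$ has $\ell_p$ norm at most $\beta_0:=2d^{1/p}/b$. In particular, $|\mathbb EB-u|_p\le\beta_0$.

Clipping may enlarge the variance in some directions, but the change is small in $L_1$. Indeed, for $v$ in the dual ball,
$$\langle v,B-\mathbb EB\rangle=\langle v,\xi\rangle-\langle v,H-\mathbb EH\rangle.$$
The first term has second moment $|v|_2^2\le1$. The second has $L_1$ norm at most $2\beta_0$, by Hölder's inequality. So $B$ satisfies the hypothesis of Lemma 6 with $\tau=1$ and $\beta=2\beta_0$.

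*Step 3: projection.* Each $B_j-\mathbb EB_j$ is bounded by $4b$. It has variance at most $1$, because clipping is $1$-Lipschitz. For the clipped second half of the sample, Bernstein's inequality gives
$$\Big\|\sum_i\omega_i(B_{ij}-\mathbb EB_j)\Big\|_{L_p}\le C(\sqrt{pn}+pb)=2C\sqrt{pn}.$$
Summing $p$-th powers over $j$ yields $R\le Cd^{1/p}\sqrt{p/n}$.

Apply Lemmas 5 and 6 to the clipped second half, with a single piece and $k=\lceil20\log(4/\delta)\rceil$. With probability at least $1-\delta/2$, the resulting estimate $\hat m$ satisfies
$$|\hat m-\mathbb EB|_p\le C\big(d^{1/p}\sqrt{p/n}+\sqrt{k/n}\big).$$
The estimator $\hat\mu=m_0+\hat m$ therefore has the claimed error. ∎

### Upper bounds in Theorem 3

For an integer $k\le n/8$, let $\hat\mu$ minimize $\sup_{v\in V}N_{2k}(v,m)$. This estimator does not use $\Sigma$.

**(a)** By (F2), $V$ has a $\tau$-net of size at most $e^{k/40}$, with $\tau=Cw/\sqrt k$. Write each $v$ as a net point plus a remainder. Apply (4) to the net points and (5) to the remainders, and combine them using (3). If $k\ge2\varepsilon n$, Lemma 5 gives
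$$\|\hat\mu-\mu\|\le\frac C{\sqrt n}\Big[\sigma\sqrt k+w\big(1+\sqrt{d/k}\big)\Big]$$
with probability at least $1-4e^{-k/40}$. Choose $k=\lceil\max\{80\ell,\min\{\sqrt d,n/10\}\}\rceil$, and use $\sigma\le Cw$.

**(c)** Replace $V$ by $\{e_1,\dots,e_d\}$, and take $k=\lceil C_1\log d/\log\log d\rceil$ with $C_1$ large. Treat the net points as in (a). There are now only $d$ remainders, each with standard deviation at most $\tau=Cw/\sqrt k$.

For each remainder, repeat the proof of Lemma 6 with $b=\tau\sqrt n$. Then $n\mathbb E\psi^2\le1$ and $n|\mathbb E\psi|\le1$. By Bennett's inequality, each of the two sums in that proof exceeds $k/4$ in absolute value with probability at most $2e^{-ck\log k}\le1/(10d)$. So, with probability at least $4/5$, all remainders have
$$N_k\le2kb/n\le Cw\sqrt{k/n}.$$
By (3) and Lemma 5, the error is at most $Cw\sqrt{k/n}$ with probability at least $1/2$. ∎

### Upper bound in Theorem 4

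Use the sample mean, and put $Y=n^{-1/2}\sum_i(X_i-\mu)$. By (F4), $\|\langle v,Y\rangle\|_{\psi_\alpha}\le C_\alpha|v|_2$. Set $\Delta_0v=\pi_0v$ and $\Delta_sv=\pi_sv-\pi_{s-1}v$ for $s\ge1$. By a union bound, with probability at least $3/4$,
$$|\langle\Delta_sv,Y\rangle|\le C_\alpha2^{s/\alpha}|\Delta_sv|_2\qquad\text{for all }s\text{ and }v.$$
Also, $|Y|_2\le2\sqrt d$ with probability at least $3/4$. Stop the chain at a level $s$ with $2^s\asymp d^{\alpha/2}$, and bound the remainder by Cauchy–Schwarz. By (F3),
$$\|Y\|\le C_\alpha\big(2^{s(1/\alpha-1/2)}+2^{-s/2}\sqrt d\big)w\le C'_\alpha d^{(2-\alpha)/4}w.\qquad∎$$

## 5. Lower bounds

Each example below extends to all larger dimensions. In §5.2 and §5.3, append independent standard Gaussian coordinates and give them arbitrarily small weight in the norm. In §5.4, append zero coordinates.

### 5.1 A norm built from polynomials

Let $q$ be a power of $2$, let $d=q^r$, and index the coordinates by $\mathbb F_q^r$. For an integer $1\le D\le q/8$, let $\mathcal P$ be the space of $r$-variate polynomials over $\mathbb F_q$ of total degree at most $D$. Its dimension is $K=\binom{D+r}r$.

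Let $\chi(y)=(-1)^{\operatorname{Tr}y}$ be the standard additive character of $\mathbb F_q$. Define
$$u_g=d^{-1/2}\big(\chi(g(x))\big)_{x\in\mathbb F_q^r},\qquad\|z\|=\max_{g\in\mathcal P}\langle u_g,z\rangle.$$
Each $u_g$ is a Euclidean unit vector. Adding a constant of trace $1$ to $g$ negates $u_g$, and the linear forms $g$ give an orthonormal basis. So $\|\cdot\|$ is a norm. It is a maximum over $q^K$ unit vectors, so
$$w(I)\le\sqrt{2K\log q}.\tag{7}$$

Let $A$ be a random subset of $\mathbb F_q^r$ that contains each point with probability $\eta$. Let $\zeta$ be an independent centered noise vector, and let $\theta>0$. Write $P_g$ for the law of
$$X=\theta\,u_g\odot\mathbf 1_A+\zeta,$$
where $\odot$ is the coordinatewise product. Its mean is $tu_g$, with $t=\theta\eta$.

**Lemma 7.** Let $A_1,\dots,A_n$ be independent copies of $A$. Suppose that, with probability at least $0.9$, some nonconstant $h\in\mathcal P$ vanishes on $\bigcup_iA_i$. Then for every estimator there is $g$ such that, under $P_g$, the error is at least $t/4$ with probability greater than $1/2$.

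Hence, if every $P_g$ has identity covariance, any factor $\kappa$ that is valid in (2) for this family satisfies
$$\kappa^2\ge\frac{nt^2}{32K\log q}.\tag{8}$$

*Proof.* Draw $g$ uniformly from $\mathcal P$. Condition on the sets $A_i$, the noises and the estimator's randomness. If a polynomial $h$ as above exists, fix one, and condition also on the coset $g_0+\mathbb F_qh$ containing $g$.

All $q$ members of this coset produce the same sample, and hence the same output $m$. Let
$$S=\{\lambda\in\mathbb F_q:\|m-tu_{g_0+\lambda h}\|<t/4\}.$$
If $u,u'$ correspond to two elements of $S$, then $1-\langle u,u'\rangle\le\|u-u'\|<1/2$. Therefore
$$\frac{|S|^2}2\le\Big|\sum_{\lambda\in S}u_{g_0+\lambda h}\Big|_2^2=\sum_{y\in\mathbb F_q}\frac{|h^{-1}(y)|}{d}\Big(\sum_{\lambda\in S}\chi(\lambda y)\Big)^2\le\frac Dq\cdot q|S|.$$
The last step uses the Schwartz–Zippel bound $|h^{-1}(y)|\le dD/q$ and Parseval's identity.

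Thus $|S|\le2D\le q/4$. Averaged over $g$, the probability of an error below $t/4$ is at most $0.1+0.25<1/2$. Combining this with (7) gives (8). ∎

### 5.2 Proof of Theorem 1(b)

We prove the following explicit bound. For integers $1\le s<r$,
$$\kappa(n,d)^2\ge\frac{\Lambda^s}{64\log d}\qquad\text{whenever}\quad\Lambda:=\frac{d^{1/r}}{4r\,n^{1/(r-s)}}\ge4.\tag{9}$$

*Parameters.* Let $q$ be the largest power of $2$ with $d_0:=q^r\le d$. We work in dimension $d_0$. Write $L=\binom{D+s}s$, and let $D\ge0$ be the least integer for which
$$\frac KL=\prod_{i=s+1}^r\Big(1+\frac Di\Big)>n.$$
The product equals $1$ at $D=0$ and is at least $(1+D/r)^{r-s}$. So $1\le D\le rn^{1/(r-s)}$. Since $q>d^{1/r}/2$, we get $q/(2D)\ge\Lambda\ge4$, and in particular $D\le q/8$.

Passing from $D-1$ to $D$ multiplies the product by $(D+r)/(D+s)\le r$. By minimality of $D$,
$$K\le rnL\le rn(2D)^s.\tag{10}$$

*The random set.* Put $j=q^s$ and $\eta=(j-1)/(d_0-1)$. Draw a uniformly random $s$-dimensional affine subspace $F$ of $\mathbb F_q^r$. Set $A=F$ with probability $\eta d_0/j\le1$, and $A=\emptyset$ otherwise. The affine group acts transitively on pairs of distinct points. So for $x\ne x'$,
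$$\mathbb P(x\in A)=\eta,\qquad\mathbb P(x,x'\in A)=\frac{\eta d_0}j\cdot\frac{j(j-1)}{d_0(d_0-1)}=\eta^2.$$
Take $\zeta=0$ and $\theta^2=d_0/(\eta(1-\eta))$. Then every $P_g$ has covariance exactly $I$, and
$$t^2=\frac{d_0\eta}{1-\eta}\ge j-1\ge\frac{q^s}2.$$

*The vanishing polynomial.* The restriction of $h\in\mathcal P$ to $F$ is an $s$-variate polynomial of degree at most $D$. So vanishing on $F$ imposes at most $L$ linear conditions. Since $nL<K$, some nonzero $h$ vanishes on all of $F_1,\dots,F_n$. It has a zero, so it is nonconstant.

Lemma 7 and (10) now give $\kappa^2\ge(q/(2D))^s/(64r\log q)$. This proves (9).

*Nearly linear dimension.* Put $N=\log n$, and take $d=\lceil n\exp(5\sqrt{N\log N})\rceil$, $s=1$ and $r=\lceil\sqrt{N/\log N}\rceil+1$. Then
$$\log\Lambda\ge\frac{5\sqrt{N\log N}}r-\frac N{r(r-1)}-\log(4r)=\big(\tfrac72-o(1)\big)\log N.$$
So $\kappa^2\ge N^{5/2-o(1)}$, and $\kappa\ge\log n$ for large $n$.

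*Polynomial dimension.* Take $d=\lceil n^a\rceil$, fix $r$ and $s$, and put $x=s/r$. Up to a constant factor, $\Lambda^s=n^{ax-x/(1-x)}$. The exponent is maximized at $x=1-a^{-1/2}$, where it equals $(\sqrt a-1)^2$. Approximating this $x$ by rationals completes the proof. ∎

In these examples $\|X\|\le\theta j/d_0\le2t$ almost surely. So the Rademacher term of [LM2] is at most $3t$, while every estimator errs by at least $t/4$. Here that term gives the true order of the minimax error.

### 5.3 Lower bound in Theorem 4

We replace the random subspace by the zero set of a random polynomial. The following lemma controls the tails.

**Lemma 8.** Let $2\le J\le q\le J^{2/\alpha}$. Let $Y_1,\dots,Y_q$ be centered and $J$-wise independent, with $\|Y_i\|_{\psi_\alpha}\le a_i$. Then $\|\sum_iY_i\|_{\psi_\alpha}\le M|a|_2$, where $M\ge1$ depends only on $\alpha$.

*Proof.* It suffices to consider even moments $p$. If $p\le J$, the $p$-th moment is the same as for independent variables. Then (F4) gives the claim, since $\alpha'\ge2$.

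Suppose $p>J$. Sort the $a_i$ in decreasing order, and split them into consecutive groups $a^{(1)},\dots,a^{(m)}$ of size $J$, the last possibly smaller. Then $m\le2J^{2/\alpha-1}$, so
$$\sum_i|a^{(i)}|_2\le\sqrt m\,|a|_2\le\sqrt2\,J^{1/\alpha-1/2}|a|_2\le\sqrt2\,p^{1/\alpha-1/2}|a|_2.$$
For $i\ge2$, every entry of $a^{(i)}$ is at most $J^{-1/2}|a^{(i-1)}|_2$. Hence $|a^{(i)}|_{\alpha'}\le J^{1/2-1/\alpha}|a^{(i-1)}|_2$, and therefore
$$\sum_i|a^{(i)}|_{\alpha'}\le(1+\sqrt2)|a|_2.$$
Within each group the variables are independent. Apply (F4) to each group and add the bounds. ∎

In the setting of §5.1, take $J=\lceil q^{\alpha/2}\rceil$ and $D=rnJ$, and assume $D\le q/8$. Let $f$ be a uniformly random polynomial of degree less than $J$ in each of the $r$ variables. Let $A$ be its zero set. The values of $f$ are uniform and pairwise independent, so $\eta=1/q$.

By interpolation in the first variable, the restrictions $f(x_1,\cdot)$, for $x_1\in\mathbb F_q$, are $J$-wise independent. Each is a uniform polynomial of the same kind in $r-1$ variables. For $r=0$, the centered indicator is bounded by $1$. Induction on $r$ with Lemma 8 therefore gives
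$$\Big\|\sum_xv_x\big(\mathbf 1_A(x)-1/q\big)\Big\|_{\psi_\alpha}\le M^r|v|_2.$$

Take $\theta=M^{-r}\sqrt d$ and $\zeta\sim N\big(0,(1-M^{-2r}\eta(1-\eta))I\big)$. Then every $P_g$ has identity covariance. The signal and the noise each contribute at most $|v|_2$ to $\|\langle v,X-\mu\rangle\|_{\psi_\alpha}$, so the tail condition holds.

The polynomial $h=x_1f_1\cdots f_n$ has degree at most $D$ and vanishes on $\bigcup_iA_i$. It is nonconstant unless some $f_i=0$, which has probability at most $n/q^2\le0.1$. We have $t=M^{-r}\sqrt d/q$ and $K\le(2rnJ)^r$, so (8) yields
$$\kappa_\alpha(n,d)^2\ge c_{\alpha,r}\,\frac{d^{\,1-\alpha/2-2/r}}{n^r\log d}.$$
Rounding a general $d$ down to the form $q^r$ changes only the constant.

Choose $r\ge4/\gamma$, and then choose $a$ large. For $n\ge2$ and $d\ge n^a$, we then have $D\le q/8$, $n^r\le d^{\gamma/2}$ and $c_{\alpha,r}/\log d\ge d^{-\gamma}$. Hence $\kappa_\alpha^2\ge d^{1-\alpha/2-2\gamma}$. ∎

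### 5.4 Lower bounds in Theorem 3

*A code.* Let $k$ be an integer with $k_0\le k\le n$, where $k_0$ is a large constant. Let $Q$ be a power of $2$ in $[k\log k,2k\log k)$. Put
$$z=\lceil(4k+2)\log Q\rceil,\qquad m=\lfloor Qz/e^2\rfloor.$$
Under a uniformly random linear map $\mathbb F_Q^{4k+1}\to\mathbb F_Q^m$, the image of a fixed nonzero vector has at least $z$ zeros with probability at most
$$\binom mzQ^{-z}\le\Big(\frac{em}{zQ}\Big)^z\le e^{-z}\le Q^{-(4k+2)}.$$
By a union bound, there is a linear code $\mathcal C\subset\mathbb F_Q^m$ of dimension $4k+1$ whose distinct words agree in fewer than $z\le m/2$ positions.

*The norm and the distributions.* Index the coordinates by $[m]\times\mathbb F_Q$. The dimension is then $mQ\le Ck^3\log^3k$. Let $\mathbf 1_g$ be the indicator of the graph $\{(i,g_i):i\in[m]\}$ of $g\in\mathcal C$. Define
$$\|x\|=\max\Big\{|x|_2,\ \max_{g\in\mathcal C}|\langle\mathbf 1_g,x\rangle|\Big\}.$$
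Under $P_g$, with probability $k/n$ draw $i$ uniformly from $[m]$ and set $X=e_{(i,g_i)}$. Otherwise set $X=0$.

*The Gaussian width is small.* The covariance satisfies $\Sigma_g\preceq\frac k{nm}\operatorname{diag}(\mathbf 1_g)$. For $G\sim N(0,\Sigma_g)$, both $\mathbb E|G|_2^2$ and $\operatorname{Var}\langle\mathbf 1_g,G\rangle$ are at most $k/n$. For $g'\ne g$,
$$\operatorname{Var}\langle\mathbf 1_{g'},G\rangle\le\frac{kz}{nm}\le\frac{Ck}{nQ}.$$
There are $Q^{4k+1}$ codewords, so
$$w(\Sigma_g)\le\sqrt{k/n}\,\Big(2+C\sqrt{k\log Q/Q}\Big)\le C'\sqrt{k/n}.$$

*The error is large.* The means are $\mu_g=\frac k{nm}\mathbf 1_g$. For $g'\ne g$,
$$\|\mu_g-\mu_{g'}\|\ge\langle\mathbf 1_g,\mu_g-\mu_{g'}\rangle\ge\frac k{2n}.$$
Draw $g$ uniformly from $\mathcal C$. By Markov's inequality, with probability at least $3/4$ there are at most $4k$ nonzero observations. In that case some nonzero $h\in\mathcal C$ vanishes at all observed positions. The $Q$ words in the coset $g+\mathbb F_Qh$ then produce the same sample. At most one of their means is at distance less than $k/(4n)$ from the output.

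So, for some $g$, an error below $k/(4n)$ has probability at most $1/4+1/Q<1/2$. Since $w(\Sigma_g)/\sqrt n\le C'\sqrt k/n$, the factor in (2) is at least $c\sqrt k$. Taking $k=\min\{n,\lfloor c\,d^{1/3}/\log d\rfloor\}$ proves (b).

For (c), map each observation $x$ to $(\langle\mathbf 1_g,x\rangle)_{g\in\mathcal C}\in\mathbb R^{Q^{4k+1}}$, and use the $\ell_\infty$ norm. The width bound, the separation of the means and the indistinguishability argument all still hold. Taking $k=\lfloor c\log d/\log\log d\rfloor$ gives the lower bound. ∎

## 6. What remains open

The threshold exponent in Theorem 1, the rates in Theorems 2 and 3(c), and the exponent in Theorem 4 are sharp. Three quantitative gaps remain.

* I do not determine whether $\kappa(n,d)$ is bounded when $n\ll d<n\exp(5\sqrt{\log n\log\log n})$.
* For $d=n^a$, the exponent of $n$ in $\kappa$ is only located between $(\sqrt a-1)^2/2$ and $(a-1)/2$.
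* For $n\ge d$, the exponent of $d$ in $\kappa^*$ is only located between $1/6$ and $1/4$.

No claim is made about computational efficiency.
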